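# The 1/f_c conjecture in super-resolution is false: the sharp threshold for deterministic, blind and compressive recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total-variation minimization recovers a spike train from its Fourier coefficients up to frequency $f_c=N$ when the spikes are far enough apart. The critical separation has been conjectured to be asymptotically $1/N$. We disprove this with explicit real spike trains of separation greater than $1.001/N$. We then prove that a sharp threshold $\gamma_d/N$ exists in dimensions $d=1,2$, and that it is the same for real, complex and vector amplitudes. The same constant governs blind delay–Doppler super-resolution and compressed sensing off the grid. Above it, a number of measurements that is optimal up to logarithms recovers all separated signals simultaneously and stably, with no randomness assumption on the signal. Below it, uniform recovery fails for every realization of the measurements.

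## 1. Introduction

### 1.1 Setting

Let $d\in\{1,2\}$ and give $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ the wrap-around maximum distance. For a finite set $X$, let $\Delta(X)$ be the least distance between two of its points, with $\Delta(X)=\infty$ for a single point. The *separation* of an atomic measure is $\Delta$ of its support.

Put $\Gamma_N=\{-N,\dots,N\}^d$ and $L=2N+1$. A trigonometric polynomial has *degree at most $N$* if its frequencies lie in $\Gamma_N$.

Measures take values in $\mathbb C^K$ with the Euclidean norm. We write $|\mu|$ for the variation measure, $\|\mu\|=|\mu|(\mathbb T^d)$, and $\hat\mu(k)=\int e^{-2\pi ik\cdot x}d\mu(x)$. The basic program is

$$\text{minimize }\|\rho\|\quad\text{subject to }\hat\rho=\hat\mu\text{ on }\Gamma_N. \tag{TV}$$

Its optimal value is the atomic norm $\|\mu\|_{\mathcal A}$. We also use

$$\|\nu\|_2^2=L^{-d}\sum_{k\in\Gamma_N}|\hat\nu(k)|^2,\qquad \omega_X(x)=\min\{1,\;N^2\operatorname{dist}(x,X)^2\}.$$

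We consider two random measurement models, each with $m$ measurements.

**(B) Blind two-dimensional super-resolution** (Suliman and Dai [12]). Here $d=2$. For $r=(\tau,f)$, the unitary time–frequency shift on $\mathbb C^L$ is

$$(T_rv)_p=\frac1L\sum_{k,l=-N}^N v_l\,e^{2\pi ik(p-l)/L}e^{2\pi i(pf-k\tau)},\qquad |p|\le N .$$

One observes $\sum_j c_jT_{r_j}Dh_j$. The shifts $r_j$, gains $c_j$ and vectors $h_j\in\mathbb C^K$ are unknown. The known $L\times K$ matrix $D$ has independent, centered, variance-one, uniformly subgaussian entries, real or complex. With $\mu=\sum_j c_jh_j\delta_{r_j}$, the normalized data are

$$\Phi\mu=L^{-1/2}\int T_rD\,d\mu(r),\qquad m=L.$$

**(S) Compressed sensing off the grid** (Tang, Bhaskar, Shah and Recht [13]). Here $K=1$ and $\Phi\mu=m^{-1/2}(\hat\mu(k_i))_{i\le m}$, with the $k_i$ independent and uniform in $\Gamma_N$.

In both models one solves

$$\text{minimize }\|\rho\|\quad\text{subject to }|\Phi\rho-y|\le\zeta. \tag{P}$$

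In model (B) with $\zeta=0$, this is the atomic norm program of [12], written in terms of the representing measure.

### 1.2 Best previous results

**The resolution limit.** For $d=1$, Candès and Fernandez-Granda [2] proved exact recovery by (TV) at separation $2/N$ for $N\ge128$. Fernandez-Granda [4] improved this to $1.26/N$ for $N\ge1000$. He reported that numerical experiments indicate the true limit is $1/N$.

Ferreira Da Costa and Dai [5] state the conjecture that the phase transition occurs asymptotically at $1/N$. They proved its necessity half: for each $\delta>2$ and large $N$, recovery can fail at separation $1/N-\delta/N^2$. To my knowledge, the sufficiency half has remained open.

For $d=2$, separation $2.38/N$ suffices for real amplitudes and $N\ge512$ [2]. Valiulahi, Daei, Haddadi and Parvaresh [15] obtained $1.68/N$ for $N\ge2000$.

**Blind recovery.** The theorem of [12] needs separation $2.38/N$ and $L\gtrsim RK\log^4L$, where $R$ is the number of shifts. It concerns one fixed support and *random* vectors $h_j$. Its authors ask whether this randomness can be removed, at what cost in samples, and how far the separation can be reduced.

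Without random $h_j$, the bound of [10] for a one-dimensional blind model is of order $R^2K$, up to logarithms. For a known waveform, [7] needs $L\gtrsim R\log^3L$, a fixed support and random signs.

**Subsampling.** The theorem of [13] assumes a fixed support, random signs and separation about $2/N$. Poon, Keriven and Peyré [11] remove the random signs for a fixed measure, under a stronger separation condition.

### 1.3 New results

**Theorem 1 (the conjecture is false).** Let

$$X_1=\Big\{\tfrac1{1998}\Big\}\cup\Big\{\pm\tfrac{20j+1}{1998}:1\le j\le49\Big\}\subset\mathbb T,\qquad X_q=\{x\in\mathbb T:qx\in X_1\},$$

so that $\Delta(X_q)=1/(99.9\,q)$. Let $\mu$ be any real measure with support $X_q$ that is negative where $qx=1/1998$ and positive at the other points. Then $\mu$ is not a minimizer of (TV) for any $N<100q$.

With $q=\lfloor N/100\rfloor+1$ we have $N\Delta(X_q)\to1000/999$. So recovery fails at a separation above $1.001/N$ for every large $N$.

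**Theorem 2 (the true threshold).** There are constants $\gamma_d$, given by formula (3) below, with these properties.

(a) For every $N\ge1$ and $K\ge1$, every atomic measure with separation greater than $\gamma_d/N$ is the unique minimizer of (TV).

(b) Let $0<\beta<\gamma_d$. There are $R_\beta$ and $c_\beta>0$ such that, for all large $N$:

- some real measure with $R_\beta$ atoms and separation greater than $\beta/N$ is not a minimizer;
- on some support with separation greater than $\beta/N$, a measure with independent uniform signs, real or complex, is a minimizer with probability at most $e^{-c_\beta N^d}$.

(c) $1000/999\le\gamma_1\le\gamma_2$. The results of [4] and [15] give $\gamma_1\le1.26$ and $\gamma_2\le1.68$.

**Theorem 3 (blindness and subsampling do not change the threshold).** Let $0<\varepsilon\le1$, $N\ge N_\varepsilon$ and $R\ge1$. Assume

$$L\ge C_\varepsilon R\,(K+\log L)\log^3L\ \text{ in model (B)},\qquad m\ge C_\varepsilon R\log^2(2R)\log L\ \text{ in model (S)}.$$

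With probability at least $1-2e^{-c_\varepsilon m/R}$, the following holds simultaneously for all $\mu$ whose support $X$ has at most $R$ points and satisfies $\Delta(X)\ge(\gamma_d+\varepsilon)/N$. If $|y-\Phi\mu|\le\zeta$, every minimizer $\rho$ of (P) satisfies

$$\|\rho-\mu\|_2\le3\zeta,\qquad \|\rho-\mu\|_{\mathcal A}+\int\omega_X\,d|\rho|\le C_\varepsilon\sqrt R\,\zeta .$$

If $\zeta=0$, then $\rho=\mu$.

Conversely, replace $\gamma_d+\varepsilon$ by any positive $\beta<\gamma_d$. For $R\ge R_\beta$ and large $N$, the exact recovery statement is then false for every realization of $\Phi$.

Constants with subscript $\varepsilon$ depend only on $\varepsilon$ and, in model (B), on the subgaussian bound. They may change from line to line.

The condition $m\ge RK$ is necessary even when the support is known, so both sample bounds are optimal up to logarithms. For the problem of [12], Theorem 3 removes the randomness of the $h_j$ without increasing the order of the sample size. It also makes recovery uniform and stable, and replaces $2.38$ by any constant above the optimal one. For $K=1$ it uses one more logarithm than the nonuniform result of [7].

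## 2. The counterexample

Write $\langle Q,\nu\rangle=\operatorname{Re}\int Q^*d\nu$. By the Hahn–Banach and Riesz theorems,

$$\|\nu\|_{\mathcal A}=\max\{\langle Q,\nu\rangle:\ \deg Q\le N,\ |Q|\le1\}. \tag{1}$$

Hence $\mu=\sum a_j\delta_{x_j}$, with all $a_j\neq0$, is a minimizer of (TV) if and only if it has a *certificate*. This means a polynomial $Q$ of degree at most $N$ with $|Q|\le1$ and $Q(x_j)=a_j/|a_j|$.

As in [5], we factor out the double zeros that a certificate forces. The new feature is a pair of unequal gaps in the support. The small gap, next to the negative spike, tilts the certificate. The tilt makes it overshoot in the larger gap on the opposite side of the circle.

**Proof of Theorem 1.** Suppose a certificate of degree less than $100q$ exists. Take its real part and average over translations by multiples of $1/q$. Only frequencies divisible by $q$ survive. The result is therefore $Q(qx)$, where $Q$ is a real certificate for the signs on $X_1$ and $\deg Q\le99$.

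Rescale the circle to have length $P=99.9$, and put $a=1/20$ and $\phi=(1-Q)/2$. Then

$$0\le\phi\le1,\qquad \phi(a)=1,\qquad \phi(\pm(j+a))=0\quad(1\le j\le49).$$

All these points are extrema, so $\phi'$ vanishes at each of them. Define

$$s(x)=\frac P\pi\sin\frac{\pi x}P,\qquad Z(x)=\prod_{j=1}^{49}s(j+a+x)\,s(j+a-x).$$

The function $Z$ is a $P$-periodic trigonometric polynomial of degree 49, with simple zeros at the 98 points $\pm(j+a)$. Therefore

$$\phi=\big(Z/Z(a)\big)^2\,p,$$

where $p\ge0$ has degree at most 1. The conditions at $a$ give $p(a)=1$ and $p'(a)=2\kappa$, where $\kappa=-Z'(a)/Z(a)$.

Since $(s'/s)'=-s^{-2}$ and $0<s(t)\le t$ on $(0,P)$,

$$\kappa=\sum_{j=1}^{49}\int_j^{j+0.1}\frac{dt}{s(t)^2}\ \ge\ \sum_{j=1}^{49}\frac{0.1}{j(j+0.1)}\ \ge\ \frac1{11}\Big(\frac{\pi^2}6-\frac1{49}\Big)>0.147 .$$

Put $u=\cos(\pi(x-a)/P)$ and $v=s(x-a)$. Every real trigonometric polynomial of degree at most 1 is a quadratic form in $(u,v)$. The values of $p(a)$ and $p'(a)$ force

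$$p=(u+\kappa v)^2+\lambda v^2$$

for some real $\lambda$. Evaluating at a zero of $u+\kappa v$ shows that $\lambda\ge0$.

At $z=P/2$ we have $u>0$ and $v=(P/\pi)\cos(\pi/1998)>31.7$. Hence

$$\sqrt{\phi(z)}>0.147\cdot31.7\cdot|Z(z)/Z(a)|. \tag{2}$$

Now use $s(P-t)=s(t)$, the identity $z-j-a=(50-j)-0.1$, and the fact that $s(t)/t$ decreases on $(0,P)$. They give

$$\Big|\frac{Z(z)}{Z(a)}\Big|=\prod_{j=1}^{49}\frac{s(j-0.1)^2}{s(j)\,s(j+0.1)}\ \ge\ \prod_{j=1}^{49}\frac{(j-0.1)^2}{j(j+0.1)} .$$

The first factor on the right is $81/110$. For $j\ge2$, the $j$th factor is at least $(1-0.1/j)^3$, which is at least $(1-1/j)^{0.3}$ by Bernoulli's inequality. These bounds telescope. Since $49^{0.3}<3.25$,

$$|Z(z)/Z(a)|\ge\tfrac{81}{110}\cdot49^{-0.3}>0.226 .$$

Thus (2) gives $\sqrt{\phi(z)}>0.147\cdot31.7\cdot0.226>1.05$. This contradicts $\phi\le1$. ∎

The disproof does not depend on this numerical margin. Replace 49 by $k$, the degree 99 by $2k+1$, and $P$ by $2k+1.9$. The same computation gives $\sqrt{\phi(z)}\ge c\,k^{0.7}$. So every large $k$ gives a counterexample with limiting constant $(2k+2)/(2k+1.9)>1$.

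## 3. The threshold

Call a finite set $X$ *$n$-good* if every choice of signs $\pm1$ on $X$ is interpolated by a real polynomial $Q$ with $\deg Q\le n$ and $|Q|\le1$. Define

$$\gamma_d=\sup\{(n+1)\Delta(X):\ n\ge0,\ X\subset\mathbb T^d\text{ finite and not }n\text{-good}\}. \tag{3}$$

Call a measure $\nu$ *$n$-null* if $\hat\nu=0$ on $\Gamma_n$.

The next lemma is the version for measures of the equivalence between real, complex and vector null space properties, due to Foucart and Gribonval [6] and Lai and Liu [9].

**Lemma 4.** For any $K\ge1$ and any finite set $X=\{x_j\}$, the following are equivalent.

1. $X$ is $n$-good.
2. $|\nu|(X)\le|\nu|(X^c)$ for every real $n$-null $\nu$.
3. The same inequality holds for every $\mathbb C^K$-valued $n$-null $\nu$.
4. For all unit vectors $u_j\in\mathbb C^K$, there is $Q$ with $\deg Q\le n$, $|Q|\le1$ and $Q(x_j)=u_j$.

*Proof.* (1⇒2) Let $Q$ interpolate the signs of $\nu$ on $X$. Then $0=\int Q\,d\nu\ge|\nu|(X)-|\nu|(X^c)$.

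(2⇒3) Since $\Gamma_n=-\Gamma_n$, the real measure $\nu_w=\operatorname{Re}(w^*\nu)$ is $n$-null for each $w\in\mathbb C^K$. By the polar decomposition of $\nu$, the average of $|\nu_w|$ over the unit sphere is $c_K|\nu|$ with $c_K>0$. Average the inequality in statement 2.

(3⇒4) For $\mu=\sum u_j\delta_{x_j}$ and $n$-null $\nu$,

$$\|\mu+\nu\|\ge\|\mu\|-|\nu|(X)+|\nu|(X^c)\ge\|\mu\|.$$

So $\mu$ is a minimizer and has a certificate.

(4⇒1) Take $u_j=\pm e_1$ and use the real part of the first coordinate of $Q$. ∎

We will twice use the following polynomial of degree 1:

$$G(x)=\prod_{i=1}^d\frac\pi4\big(e^{2\pi ix_i}-1\big).$$

Its modulus is $\prod_i\frac\pi2|\sin\pi x_i|$, and none of the Fourier coefficients of this modulus vanish:

$$\widehat{|G|}(k)=1/\lambda_k,\qquad \lambda_k=\prod_i(1-4k_i^2). \tag{4}$$

**Proof of Theorem 2(a).** By (3), the support $X$ of $\mu$ is $(N-1)$-good. Let $\nu$ be $N$-null with $\|\mu+\nu\|\le\|\mu\|$. Then the real measure $\sigma=(1_{X^c}-1_X)|\nu|$ has total mass at most 0.

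For each $t$, the measure $G(\cdot-t)\nu$ is $(N-1)$-null. By Lemma 4, the continuous function

$$F(t)=\int|G(x-t)|\,d\sigma(x)$$

is nonnegative. Its integral is $\sigma(\mathbb T^d)\le0$, so $F\equiv0$. By (4), all Fourier coefficients of $\sigma$ vanish. Hence $\sigma=0$, and so $\nu=0$. ∎

**Proof of Theorem 2(b).** Choose $n$, a set $X$ that is not $n$-good, and $b\in(n,n+1)$ with $b\Delta(X)>\beta$. Lemma 4 gives a real $n$-null $\nu$ with $|\nu|(X)>\|\nu\|/2$.

Take a Schwartz function $h\ge0$ on $\mathbb R^d$ with $\int h=1$ and $\hat h$ supported in $\{|\xi|_\infty<n+1-b\}$. Poisson summation gives

$$\sum_{l\in\mathbb Z^d}h(x+l)e^{2\pi i\xi\cdot(x+l)}=\sum_{k\in\mathbb Z^d}\hat h(k-\xi)e^{2\pi ik\cdot x}.$$

The right side has degree at most $n$ when $|\xi|_\infty\le b$, and it equals 1 when $\xi=0$.

Let $\sigma$ be $h$ times the periodic extension of $\nu$ to $\mathbb R^d$. The identity shows that:

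- $\sigma$ annihilates $e^{2\pi i\xi\cdot x}$ for $|\xi|_\infty\le b$;
- $\|\sigma\|=\|\nu\|$ and $|\sigma|(X+\mathbb Z^d)=|\nu|(X)$.

So there are $\delta>0$ and a finite set $Y\subset X+\mathbb Z^d$ of atoms of $\sigma$ with

$$(1-\delta)|\sigma|(Y)>|\sigma|(Y^c).$$

Suppose a scalar atomic measure $\mu$ has, for some $t$, an atom at $t+by/N$ for each $y\in Y$, with phase within $\delta$ of the sign of $\sigma(\{y\})$. It may have other atoms too. If $\mu$ had a certificate $Q$ of degree at most $N$, then

$$0=\operatorname{Re}\int Q(t+bx/N)\,d\sigma(x)\ge(1-\delta)|\sigma|(Y)-|\sigma|(Y^c)>0 .$$

So $\mu$ is not a minimizer.

For large $N$, the set $bY/N$ has separation greater than $\beta/N$ in $\mathbb T^d$. This proves the first claim, with $R_\beta=|Y|$.

For the second claim, place at least $cN^d$ disjoint translates of $bY/N$ in $\mathbb T^d$, keeping the separation above $\beta/N$. Here $c>0$ does not depend on $N$. Each translate carries the bad sign pattern independently, with a probability bounded below independently of $N$. One bad translate is enough to prevent recovery. ∎

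**Proof of Theorem 2(c).** The set $X_1$ is not 99-good, so $\gamma_1\ge100/99.9$.

If $X\subset\mathbb T$ is not $n$-good, neither is $X\times\{0\}$, because a certificate can be restricted to a line. Thus $\gamma_1\le\gamma_2$.

The proof of (b) does not assume that $\gamma_d$ is finite. It shows that any separation constant sufficient for all large $N$ is at least $\gamma_d$. The theorems quoted in Section 1.2 therefore give the upper bounds. ∎

Below we use only $1<\gamma_d<3$, for which the upper bound in [2] is enough.

## 4. Stability all the way down to the threshold

Definition (3) supplies certificates with $|Q|\le1$ and nothing more. It gives no curvature at the spikes and no decay away from them. We show that an arbitrarily small proportion of extra bandwidth provides both, with constants independent of the number of spikes and of $K$.

**Theorem 5.** Let $0<\varepsilon\le1$ and $N\ge N_\varepsilon$. Let $\mu$ be supported on $X$, with $|X|\le R$ and $\Delta(X)\ge(\gamma_d+\varepsilon)/N$. Every $\rho$ with $\|\rho\|\le\|\mu\|$ satisfies

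$$\|\rho-\mu\|_{\mathcal A}+\int\omega_X\,d|\rho|\le C_\varepsilon\sqrt R\,\|\rho-\mu\|_2 .$$

The main tool lets us prescribe an envelope for a certificate. The envelope need not be band-limited.

**Lemma 6.** There is an absolute constant $\delta_0>0$ with the following property. Let $X=\{x_j\}$ be $n$-good and let $M\ge1$ be an integer. Let $V$ be smooth and real on $\mathbb T^d$, with

$$\|\partial^\alpha V\|_\infty\le\delta_0M^{|\alpha|}\qquad(0\le|\alpha|\le8).$$

For any unit vectors $u_j\in\mathbb C^K$, there is a polynomial $F$ of degree at most $n+2M$ with

$$|F|\le1+V,\qquad F(x_j)=(1+V(x_j))\,u_j .$$

*Proof.* We first write $1+V$ as an average of moduli of low-degree polynomials.

Fix a real even $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\varphi(\xi-k)=1$, and set

$$V_k(x)=\sum_{l\in\mathbb Z^d}\varphi(l/M)\,\hat V(Mk+l)\,e^{2\pi il\cdot x}.$$

Then $\deg V_k\le M$, $V_{-k}=\overline{V_k}$, and $V=\sum_kV_ke^{2\pi iMk\cdot x}$. With $\check\varphi$ the inverse Fourier transform of $\varphi$,

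$$V_k(x)=e^{-2\pi iMk\cdot x}\int_{\mathbb R^d}\check\varphi(y)V(x-y/M)e^{2\pi ik\cdot y}\,dy .$$

Integrate by parts four times in each $y_i$ for which $k_i\ne0$. This gives $\|V_k\|_\infty\le C\delta_0\prod_i(1+|k_i|)^{-4}$. We can therefore fix $\delta_0$ so that $\sum_k|\lambda_k|\|V_k\|_\infty\le1$.

It follows that

$$A_t(x)=1+\sum_k\lambda_kV_k(x)e^{2\pi ik\cdot t}$$

is real, nonnegative, continuous in $(t,x)$, and of degree at most $M$ in $x$. The polynomial $g_t(x)=A_t(x)G(Mx-t)$ has degree at most $2M$. By (4),

$$\int_{\mathbb T^d}|g_t(x)|\,dt=1+\sum_kV_k(x)e^{2\pi iMk\cdot x}=1+V(x). \tag{5}$$

For each $t$, Lemma 4 gives $Q_t$ of degree at most $n$ with $|Q_t|\le1$ and

$$g_t(x_j)Q_t(x_j)=|g_t(x_j)|\,u_j .$$

Average $g_tQ_t$ over finer and finer uniform grids of values of $t$. These averages form a bounded sequence in the finite-dimensional space of polynomials of degree at most $n+2M$. By (5), any subsequential limit $F$ has the required properties. ∎

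**Proof of Theorem 5.** Put $M=\lfloor\varepsilon N/20\rfloor$ and $n=N-3M$. For large $N$ we have $N/M\le40/\varepsilon$. Also

$$(n+1)\Delta(X)>(1-3\varepsilon/20)(\gamma_d+\varepsilon)>\gamma_d ,$$

so $X$ is $n$-good.

Write $\nu=\rho-\mu$. We use Bernstein's inequality, $\|\partial_iQ\|_\infty\le2\pi(\deg Q)\|Q\|_\infty$. We also use the following consequence of Parseval's identity and Cauchy–Schwarz:

$$|\langle Q,\nu\rangle|\le L^{d/2}\|Q\|_{L^2}\|\nu\|_2\qquad(\deg Q\le N). \tag{6}$$

*Step 1: a localized certificate with curvature.* Fix a smooth $\psi:\mathbb R^d\to[0,1]$ supported in $\{|y|_\infty<1/2\}$, with $\psi(0)=1$ and $1-\psi(y)\ge c\min\{1,|y|_\infty^2\}$. Put

$$B(x)=\sum_j\psi(N(x-x_j)),$$

taking $x-x_j$ in $[-\frac12,\frac12)^d$. The summands have disjoint supports because $\Delta(X)>1/N$. Hence

$$0\le B\le1,\qquad 1-B\ge c\,\omega_X,\qquad \int B\le RN^{-d}.$$

Let $0<\theta\le1/16$, to be chosen depending only on $\varepsilon$. Put $M'=\lfloor\theta M\rfloor$, which is at least 1 for $N\ge N_\varepsilon$. Let $\eta$ be the indicator of the $1/(\theta M')$-neighborhood of $X$, convolved with the product Fejér kernel of degree $M'$. Then

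$$0\le\eta\le1,\qquad \int\eta\le R\Big(\frac2{\theta M'}\Big)^d,\qquad \|\partial^\alpha\eta\|_\infty\le(2\pi\theta N)^{|\alpha|}.$$

The one-dimensional Fejér kernel has mass at most $1/(2M'h)$ outside $[-h,h]$. So $1-\eta\le\theta$ on $X$. The gradient bound then gives $1-\eta\le8\theta\le1/2$ on the support of $B$.

Define

$$V=-\theta+B\,(\eta^{-1}-1+\theta),$$

with the second term equal to zero off the support of $B$. By the product and chain rules, $\|\partial^\alpha V\|_\infty\le C\theta N^{|\alpha|}$ for $|\alpha|\le8$, with $C$ absolute. Choose $\theta$ so that $C\theta(40/\varepsilon)^8\le\delta_0$.

Apply Lemma 6 with the $u_j$ equal to the directions of the atoms of $\mu$, and set $Q=\eta F$. Then $\deg Q\le N$, $|Q|\le W$ and $Q(x_j)=W(x_j)u_j$, where

$$W=\eta(1+V)=B+(1-B)(1-\theta)\eta .$$

This formula shows that $W=1$ on $X$, that $W\le1-\theta(1-B)$, and that $W^2\le W\le B+\eta$. Therefore

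$$Q(x_j)=u_j,\qquad |Q|\le1-c_\varepsilon\omega_X,\qquad \|Q\|_{L^2}^2\le C_\varepsilon RN^{-d}.$$

By (6),

$$\|\mu\|=\langle Q,\rho\rangle-\langle Q,\nu\rangle\le\|\rho\|-c_\varepsilon\int\omega_X\,d|\rho|+C_\varepsilon\sqrt R\,\|\nu\|_2 .$$

Since $\|\rho\|\le\|\mu\|$, we obtain

$$\int\omega_X\,d|\rho|\le C_\varepsilon\sqrt R\,\|\nu\|_2 . \tag{7}$$

*Step 2: localized Hermite interpolation.* As in the stability analysis of [3], we now match a test polynomial to first order on $X$.

Since $X$ is $n$-good, there are polynomials $p_j$ of degree at most $n$ with $0\le p_j\le1$ and $p_j(x_l)=\delta_{jl}$. Their gradients vanish on $X$. Let

$$\chi(x)=\prod_i\Big(\frac{\sin\pi Mx_i}{M\sin\pi x_i}\Big)^2 .$$

Then $\deg\chi<M$, $\chi(0)=1$, $\nabla\chi(0)=0$ and $\int\chi=M^{-d}$. On $[-\frac12,\frac12]^d$ we have $\chi(x)\le\prod_i\min\{1,(2Mx_i)^{-2}\}$. Each cube of side $1/N$ contains at most one point of $X$, so $\sum_j\chi(x-x_j)\le C_\varepsilon$.

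Given $H$ with $\deg H\le N$ and $|H|\le1$, define

$$\tilde H(x)=\sum_jp_j(x)\chi(x-x_j)\Big[H(x_j)+\sum_i\partial_iH(x_j)\frac{\sin2\pi M(x-x_j)_i}{2\pi M}\Big].$$

This polynomial has degree at most $N$, and it has the same values and gradients as $H$ on $X$. Each bracket has norm at most $1+dN/M$. Hence

$$\|\tilde H\|_\infty\le C_\varepsilon,\qquad \|\tilde H\|_{L^2}^2\le\|\tilde H\|_\infty\|\tilde H\|_{L^1}\le C_\varepsilon RN^{-d}.$$

Taylor's theorem and Bernstein's inequality give $|H-\tilde H|\le C_\varepsilon\omega_X$. Since $H-\tilde H$ vanishes on $X$, (6) and (7) yield

$$\langle H,\nu\rangle=\langle\tilde H,\nu\rangle+\langle H-\tilde H,\rho\rangle\le C_\varepsilon\sqrt R\,\|\nu\|_2 .$$

Maximizing over $H$ and using (1) bounds $\|\nu\|_{\mathcal A}$. Together with (7), this proves the theorem. ∎

## 5. Random measurements

Let $S=C_\varepsilon^2R$, where $C_\varepsilon\ge1$ is the constant of Theorem 5. We will show that, with the probability stated in Theorem 3,

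$$|\Phi\nu|^2\ge\tfrac12\|\nu\|_2^2\quad\text{whenever}\quad\|\nu\|_{\mathcal A}\le\sqrt S\,\|\nu\|_2 . \tag{8}$$

**Proof of Theorem 3, given (8).** Since $\mu$ is feasible, $\|\rho\|\le\|\mu\|$. By Theorem 5, (8) applies to $\nu=\rho-\mu$. As $|\Phi\nu|\le2\zeta$, we get $\|\nu\|_2\le2\sqrt2\,\zeta\le3\zeta$. Theorem 5 then gives the second estimate.

If $\zeta=0$, then $\hat\rho=\hat\mu$ on $\Gamma_N$, and Theorem 2(a) gives $\rho=\mu$.

For the converse, take the real measure from Theorem 2(b), together with a competitor that has smaller norm and the same Fourier coefficients on $\Gamma_N$. Multiply both by a fixed unit vector of $\mathbb C^K$. In both models $\Phi$ depends only on these coefficients, so the competitor is feasible for every $\Phi$. ∎

It remains to prove (8). By homogeneity it suffices to treat

$$\mathcal U=\{\nu:\ \|\nu\|_2=1,\ \|\nu\|_{\mathcal A}\le\sqrt S\}.$$

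### 5.1 Reduction to finitely many atoms

Let $\mathcal G\subset\mathbb T^d$ be the grid of spacing $1/(13N)$. Let $\mathcal H$ be a $\frac12$-net of the unit sphere of $\mathbb C^K$ with at most $5^{2K}$ points.

For $\deg Q\le N$, Bernstein's inequality gives $\|Q\|_\infty\le2\max_{\mathcal G}|Q|$, because $4\pi/26<1/2$. Therefore

$$\|Q\|_\infty\le4\max_{r\in\mathcal G,\,h\in\mathcal H}\langle Q,h\delta_r\rangle .$$

By (1) and the separating hyperplane theorem, each $\nu\in\mathcal U$ has the same Fourier coefficients on $\Gamma_N$ as some element of

$$4\sqrt S\,\operatorname{conv}\{h\delta_r:\ r\in\mathcal G,\ h\in\mathcal H\}. \tag{9}$$

### 5.2 Model (S)

We use the following case of a theorem of Brugiapaglia, Dirksen, Jung and Rauhut [1, Theorem 1.1].

> There are absolute constants $\kappa_0,c_0,c_1>0$ such that the following holds. Let $Z_1,\dots,Z_m$ be independent copies of a random vector $Z\in\mathbb C^J$ whose entries are bounded by 1. Let $T\subset\{f:\|f\|_1\le\sqrt s\}$, with $\mathbb E|Z^*f|^2=1$ on $T$. If $0<\delta<\kappa_0$ and $m\ge c_0\delta^{-2}s\log(eJ)\log^2(s/\delta)$, then
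> $$\sup_{f\in T}\Big|\frac1m\sum_i|Z_i^*f|^2-1\Big|\le2c_1\delta$$
> with probability at least $1-2e^{-\delta^2m/s}$.

Take $Z=(e^{2\pi ik\cdot r})_{r\in\mathcal G}$ with $k$ uniform in $\Gamma_N$. Let $T$ consist of the coefficient vectors of the representatives (9) of elements of $\mathcal U$. Set $s=16S$, and take $\delta$ to be a small absolute constant. The theorem then gives (8).

### 5.3 Model (B)

We use the chaos inequality of Krahmer, Mendelson and Rauhut [8, Theorem 3.1], with Talagrand's functional bounded by Dudley's integral.

> Let $\xi$ have independent, centered, variance-one subgaussian entries. Let $\mathcal S$ be a set of matrices of Frobenius norm 1 and operator norm at most $a$. Put $I=\int_0^\infty\sqrt{\log\mathcal N(\mathcal S,u)}\,du$, where $\mathcal N$ is the covering number in operator norm. For $t>0$,
> $$\Pr\Big\{\sup_{A\in\mathcal S}\big||A\xi|^2-1\big|\ge c_1(I^2+I+a)+t\Big\}\le2\exp\Big(-c_2\min\Big\{\frac{t^2}{a^2(1+I)^2},\frac t{a^2}\Big\}\Big).$$
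> The constants depend only on the subgaussian bound.

Let $A_\nu$ be the linear map $D\mapsto\Phi\nu$ from $\mathbb C^{LK}$ to $\mathbb C^L$, and let $\mathcal S=\{A_\nu:\nu\in\mathcal U\}$.

*Frobenius norm.* The matrix $A_\nu$ consists of the $K$ blocks $L^{-1/2}\int T_r\,d\nu_i(r)$. After the unitary discrete Fourier transform is factored out on the right, the $(p,k)$ entry of the $i$th block has modulus $L^{-1}|\hat\nu_i(k,-p)|$. Hence $\|A_\nu\|_F=\|\nu\|_2=1$.

*Operator norm.* By (9), $\mathcal S\subset a\,\mathcal C$ with $a=4\sqrt{S/L}$. Here $\mathcal C$ is the convex hull of the maps $D\mapsto T_rDh$, for $r\in\mathcal G$ and $h\in\mathcal H$. Each of these maps has operator norm 1. Their number $J$ satisfies $\log J\le C(K+\log L)$. The sample size hypothesis implies $K\le L$.

*Covering numbers.* We apply Maurey's empirical method, as in [8]. Write $A\in\mathcal C$ as the mean of a random generator, and draw independent copies $E_1,\dots,E_q$. For independent uniform signs $\epsilon_i$, the matrix Rademacher inequality [14, Theorem 4.1.1] gives

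$$\mathbb E_\epsilon\Big\|\sum_i\epsilon_iE_i\Big\|\le\sqrt{2q\log(L+LK)} .$$

By symmetrization, some average of $q$ generators lies within $C\sqrt{\log L/q}$ of $A$. There are at most $J^q$ such averages. Also, $\mathcal C$ lies in the unit ball of a real normed space of dimension at most $2L^3$. So for $0<u\le1$,

$$\log\mathcal N(\mathcal C,u)\le\min\big\{Cu^{-2}\log L\,\log J,\ \ 2L^3\log(3/u)\big\}.$$

Use the second bound for $u<L^{-2}$ and the first for larger $u$. This gives

$$I\le C\sqrt{\frac{S\,(K+\log L)\log^3L}{L}} .$$

If the constant in the hypothesis of Theorem 3 is large enough, then $I\le1$ and $c_1(I^2+I+a)\le1/4$. Taking $t=1/4$ proves (8) with probability at least $1-2e^{-cL/S}$. This completes the proof of Theorem 3. ∎

## 6. What remains open

The numerical values of $\gamma_1$ and $\gamma_2$ are not determined here. The example in Theorem 1 was chosen to be checkable by hand and is not optimized. Any improved bound on $\gamma_d$, even one proved only for real signs and with no stability estimate, transfers through Theorem 3 to both random models.

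Like the main theorem of [12], our results concern the atomic norm program itself. They do not show that its lowest-order semidefinite relaxation is exact when $d=2$. The optimal logarithmic factors in Theorem 3 also remain open.

## References

1. S. Brugiapaglia, S. Dirksen, H. C. Jung, H. Rauhut. Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. arXiv:2005.06994.
2. E. J. Candès, C. Fernandez-Granda. Towards a mathematical theory of super-resolution. *Comm. Pure Appl. Math.* 67 (2014). arXiv:1203.5871.
3. E. J. Candès, C. Fernandez-Granda. Super-resolution from noisy data. *J. Fourier Anal. Appl.* 19 (2013).
4. C. Fernandez-Granda. Super-resolution of point sources via convex programming. *Inf. Inference* 5 (2016). arXiv:1507.07034.
5. M. Ferreira Da Costa, W. Dai. A tight converse to the spectral resolution limit via convex programming. arXiv:1801.04761.
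6. S. Foucart, R. Gribonval. Real versus complex null space properties for sparse vector recovery. *C. R. Math.* 348 (2010).
7. R. Heckel, V. I. Morgenshtern, M. Soltanolkotabi. Super-resolution radar. *Inf. Inference* 5 (2016). arXiv:1411.6272.
8. F. Krahmer, S. Mendelson, H. Rauhut. Suprema of chaos processes and the restricted isometry property. *Comm. Pure Appl. Math.* 67 (2014). arXiv:1207.0235.
9. M.-J. Lai, Y. Liu. The null space property for sparse recovery from multiple measurement vectors. *Appl. Comput. Harmon. Anal.* 30 (2011).
10. S. Li, M. B. Wakin, G. Tang. Atomic norm denoising for complex exponentials with unknown waveform modulations. *IEEE Trans. Inform. Theory* 66 (2020).
11. C. Poon, N. Keriven, G. Peyré. The geometry of off-the-grid compressed sensing. *Found. Comput. Math.* 23 (2023).
12. M. A. Suliman, W. Dai. Blind two-dimensional super-resolution and its performance guarantee (extended version). arXiv:1811.02070.
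13. G. Tang, B. N. Bhaskar, P. Shah, B. Recht. Compressed sensing off the grid. *IEEE Trans. Inform. Theory* 59 (2013). arXiv:1207.6053.
14. J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8 (2015).
15. I. Valiulahi, S. Daei, F. Haddadi, F. Parvaresh. Two-dimensional super-resolution via convex relaxation. arXiv:1711.08239.
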